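\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dk}{\Delta\kappa_\gamma}
\newcommand{\la}{\lambda_\gamma}
\newcommand{\kt}{\tilde\kappa_\gamma}
\newcommand{\lat}{\tilde\lambda_\gamma}
\newcommand{\bn}{{\bf n}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{center}
{\Large\bf EXACT NULL TESTS AND THE PRECISION LIMIT\\[2mm]
FOR $WW\gamma$ COUPLINGS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that four anomalous $WW\gamma$ couplings can be measured in single $W$ photoproduction without any normalization. For $e\gamma$ collisions we construct four decay observables with a linear response to the couplings. At lowest electroweak order, with the $W$ on shell, they vanish in the Standard Model for any luminosity spectrum, photon polarization and tagging purity, and to all orders in QCD. For the event sample of the TESLA $e\gamma$ study they give a Born-level error of $(2.2\mbox{--}3.0)\times10^{-3}$ on $\kappa_\gamma$. The published fit gives $5.1\times10^{-3}$ when the polarization is uncertain by $1\%$. For photons of definite helicity we obtain in closed form the best joint precision that any measurement of the $W$ spin can reach, and prove that the $V-A$ decay reaches it. Born-level relations for $ep$ collisions are also given.
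\end{abstract}

\section{Introduction}

The Standard Model (SM) fixes the electromagnetic moments of the $W$ boson through its gauge symmetry. Deviations are described by two CP-even parameters, $\dk=\kappa_\gamma-1$ and $\la$, and two CP-odd ones, $\kt$ and $\lat$ \cite{HPZH}. The reactions $\gamma+q\to W+q'$ and $\gamma+e\to W+\nu$ probe them with no contribution from the $WWZ$ vertex. However, a small $\dk$ mainly changes the size of the cross section, and so does an error in the photon flux, the polarization or the parton densities.

Kim, Lee and Song \cite{KLS} dealt with this at $ep$ colliders by using the ratio $\sigma(W)/\sigma(Z)$. For LEP$\times$LHC they estimated errors of $\pm0.2$ on $\kappa_\gamma$ and $\pm0.3$ on $\la$, one coupling at a time. The uncertainties cancel only in part, and the statistical error is set by the few $Z$ events. Moreover, the total cross section has no term linear in $\la$, $\kt$ or $\lat$.

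The precision has since improved greatly. LHC data give about $|\dk|<0.02$ and $|\la|<0.004$ at 95\% CL, and a recent projection for $W\gamma$ production is limited by systematic errors (see Ref.~\cite{Subba} for both). A study for the LHeC reaches a few times $10^{-3}$, with the uncertainty of the parton densities neglected \cite{LHeC}. For $e\gamma$ collisions, Brodsky, Rizzo and Schmidt \cite{BRS} proposed using the zero of the polarization asymmetry, which occurs at a single energy. The most complete $e\gamma$ analysis known to us is the detector-level study of M\"onig and Sekaric \cite{MS}. They find $\delta\kappa_\gamma=3.6\times10^{-3}$ if the normalization is known to $1\%$, and $1.0\times10^{-3}$ if it is known to $0.1\%$. In the latter case a $1\%$ uncertainty in the photon polarization adds an error of $5\times10^{-3}$.

In this paper we remove these uncertainties exactly, and we find how precise a measurement without normalization can be. Several ingredients are known. Helicity amplitudes with anomalous couplings were given in Refs.~\cite{BZ,Yehudai,DFS}. One of our Born relations is that of Lam and Tung \cite{LT}. Its geometrical origin is explained in Ref.~\cite{FLS}, and it has been applied to new physics in $Z+{}$jet production \cite{GHW}. Decay azimuths are known to restore the interference linear in $\la$ \cite{PRW}, and flavour tagging to give access to the vector polarization of the $W$ \cite{SS}. Quantum limits on single parameters at colliders were studied in Ref.~\cite{Ai}, where they are reached only in restricted regions of the decay phase space. To our knowledge, the all-orders statement (\ref{null}) and the attained four-parameter limit (\ref{limit}), (\ref{closed}) are new.

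In section 2 we derive the decay distribution for each photon helicity and apply it to $ep$ collisions. Section 3 treats $e\gamma$ collisions and proves the two main results. Numerical results are given in section 4.

\section{The Anomalous Vertex and the $W$ Spin in Single $W$ Production}

We use the effective Lagrangian \cite{HPZH}
\begin{align}
{\cal L}/(-e)={}&i(W^\dagger_{\mu\nu}W^\mu A^\nu-W^\dagger_\mu A_\nu W^{\mu\nu})
+iW^\dagger_\mu W_\nu(\kappa_\gamma F^{\mu\nu}+\kt\tilde F^{\mu\nu})\nonumber\\
&+\frac{i}{m_W^2}W^\dagger_{\rho\mu}{W^\mu}_\nu(\la F^{\nu\rho}+\lat\tilde F^{\nu\rho}),
\end{align}
with real couplings. A photon of helicity $h=\pm$ has a self-dual or anti-self-dual field. Its amplitude therefore contains only
\begin{equation}
K_h=\dk+ih\kt,\qquad \Lambda_h=\la+ih\lat .
\end{equation}
The common sign of $\kt$ and $\lat$ is a convention, which we fix by Eqs.~(\ref{xi}) and (\ref{dist}).

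Consider $f(p)+\gamma(k,\epsilon)\to f'(p')+W(q)$ for massless left-handed fermions of charges $Q$ and $Q'$, with $Q_W=Q-Q'$. The $W$ is on shell and decays to a fermion $p_3$ and an antifermion $p_4$. We set $m_W=1$ and define
\begin{gather}
s=(p+k)^2,\quad \tau=-(p-p')^2,\quad U=-(k-p')^2=s-1-\tau,\nonumber\\
m_+=s-\tau,\qquad m_-=s-1,\qquad \Sigma=m_+^2+m_-^2 .
\end{gather}
In spinor notation, with $\av{ij}[ji]=2p_i\cdot p_j$, the currents are $J^\mu=\langle p'|\gamma^\mu|p]$ and $j^\mu=\langle3|\gamma^\mu|4]$. Up to couplings and the resonant propagator, the three diagrams give
\begin{align}
{\cal M}_h&=\frac{Q}{s}\langle p'|\slashed j(\slashed p+\slashed k)\slashed\epsilon|p]
-\frac{Q'}{U}\langle p'|\slashed\epsilon(\slashed p'-\slashed k)\slashed j|p]-\frac{Q_WV}{1+\tau},\nonumber\\
V&=2(q\cdot\epsilon)(J\cdot j)+(2+K_h)\,j\cdot(k\wedge\epsilon)\cdot J
+\Lambda_h\,{\rm tr}[(q\wedge j)(\ell\wedge J)(k\wedge\epsilon)],
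\end{align}
where $\ell=p-p'$ and $(a\wedge b)^{\mu\nu}=a^\mu b^\nu-a^\nu b^\mu$.

For $h=+$ we choose $\epsilon^\mu=\langle k|\gamma^\mu|p]/(\sqrt2[kp])$. The first diagram and $\epsilon\cdot J$ then vanish. Put
\begin{equation}
{\cal A}=\frac{2\sqrt2\av{p'k}\av{34}[4p]^2}{[kp]},\qquad
\xi=\frac{\langle3|\slashed k|p]}{\langle3|\slashed q|p]},\qquad
1-\xi=-\frac{\av{3p'}[p'p]}{\av{34}[4p]},
\end{equation}
where the last equality is momentum conservation. The Fierz identity gives
\begin{align}
\langle p'|\slashed\epsilon(\slashed p'-\slashed k)\slashed j|p]&=-{\cal A},\nonumber\\
2(q\cdot\epsilon)(J\cdot j)&={\cal A}(1-\xi),\qquad
j\cdot(k\wedge\epsilon)\cdot J=\tfrac12{\cal A}\xi,\\
{\rm tr}[(q\wedge j)(\ell\wedge J)(k\wedge\epsilon)]
&=-\sqrt2\av{p'k}[p'p]\av{k3}[34]\av{3p'}=\tfrac12{\cal A}\xi(1-\xi).\nonumber
\end{align}
In the last line we wrote the Lorentz trace as $\frac14{\rm Tr}(\slashed q\slashed j\,\slashed\ell\slashed J\,\slashed k\slashed\epsilon)$ and used $\slashed k\slashed\epsilon=\sqrt2|k\rangle\langle k|$.

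The case $h=-$ follows by exchanging $p\leftrightarrow-p'$, $3\leftrightarrow4$, $Q\leftrightarrow-Q'$ and the two kinds of bracket. Each amplitude is thus a coupling-independent factor times
\begin{equation}
\Phi_h=r_h+\tfrac12K_h\xi_h+\tfrac12\Lambda_h\xi_h(1-\xi_h),
\end{equation}
where $\xi_+=\xi$, $\xi_-=[4|\slashed k|p'\rangle/[4|\slashed q|p'\rangle$, and
\begin{equation}
r_+=r\equiv1+|Q'|\,\frac{1+\tau}{U},\qquad r_-=\frac{U}{s}\,r .
\end{equation}

We now go to the $W$ rest frame. Let $\bn$ be the direction of $p_3$, and $\chi$ the angle between ${\bf p}$ and ${\bf p}'$. These two particles have energies $m_+/2$ and $m_-/2$, so
\begin{equation}
S^2\equiv\sin^2\frac\chi2=\frac{\tau}{m_+m_-},\qquad
C^2\equiv\cos^2\frac\chi2=\frac{sU}{m_+m_-}.
\end{equation}
Take ${\bf z}$ along $\hat{\bf p}+\hat{\bf p}'$, ${\bf x}$ along $\hat{\bf p}-\hat{\bf p}'$, and ${\bf y}={\bf z}\times{\bf x}$. For each helicity we also introduce the right-handed frame
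\begin{equation}
{\bf x}_h=C{\bf x}-hS{\bf z},\qquad {\bf y}_h=h{\bf y},\qquad {\bf a}_h=S{\bf x}+hC{\bf z}.
\end{equation}
Here ${\bf a}_+=\hat{\bf p}$ and ${\bf a}_-=-\hat{\bf p}'$. The two frames differ by a rotation through $\pi$ about ${\bf x}$. Let $\theta,\phi$ be the polar angles of $\bn$ in frame $h$, and put $\omega=e^{i\phi}\tan(\theta/2)$.

Both $\xi_h$ are ratios of linear functions of the spinor $|3\rangle$, because $|4]\propto\slashed q|3\rangle$. The pole of $\xi_h$ lies at $\bn=-{\bf a}_h$, so $\xi_h$ is linear in $\omega$. At $\omega=0$ we have $\xi_+=k\cdot p/q\cdot p$ and $\xi_-=k\cdot p'/q\cdot p'$. The value $\xi_h=1$ is taken at $\bn=\hat{\bf p}'$ for $h=+$ and at $\bn=-\hat{\bf p}$ for $h=-$, which in both cases is $\omega=-S/C$. Hence
\begin{equation}
\xi_h=c_h+d_h\omega,\qquad c_+=\frac{s}{m_+},\quad c_-=\frac{U}{m_-},\quad
d_h=\frac CS(c_h-1)=\frac{h\sqrt{s\tau U}}{m_h}.
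\label{xi}
\end{equation}
We restore the couplings and omit the branching ratio and the CKM factor. For a left-handed $f$,
\begin{equation}
\frac{d\sigma_h}{d\tau\,d\Omega}=\frac{2\sigma_0}{s^2}\,\frac{Ur^2m_h^2}{s(1+\tau)^2}\,
\frac{3}{16\pi}(1+\cos\theta)^2\left|\frac{\Phi_h}{r_h}\right|^2,\qquad \sigma_0=\sqrt2\,\alpha G_F .
\label{dist}
\end{equation}
We always integrate over the azimuth of the event about the beam. The two helicities then do not interfere, even if the photon has some linear polarization.

As a check, the spin average of Eq.~(\ref{dist}) for CP-even couplings is
\begin{align}
\frac{d\sigma}{d\tau}=\frac{\sigma_0}{2s^2(1+\tau)^2}\Big[&\frac{Ur^2\Sigma}{s}+rU(s+U)\dk
+\frac{sU}{2}(\dk-\tau\la)^2\nonumber\\
&+\frac{\tau}{8}(s^2+U^2)(\dk+\la)^2\Big].
\label{unpol}
\end{align}
This agrees with Eq.~(5) of Ref.~\cite{KLS}, where $Y=s/4$ and $X=U/4$.

In the SM, $\Phi_h=r_h$ and the $W$ has spin $-1$ along ${\bf a}_h$. To first order in the anomalous couplings, its normalized decay distribution is
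\begin{gather}
\frac{3}{16\pi}(1+\cos\theta)^2\left[1+2\re(\delta_1\omega+\delta_2\omega^2)\right],\label{lin}\\
\delta_1=\frac{d_h}{2r_h}\left[K_h+(1-2c_h)\Lambda_h\right],\qquad
\delta_2=-\frac{d_h^2}{2r_h}\Lambda_h .\label{delta}
\end{gather}
Let $n_1,n_2,n_3$ be the components of $\bn$ in frame $h$. Equation~(\ref{lin}) gives $\av{n_3}=1/2$ and $\av{n_3^2}=2/5$. Since $(n_1-in_2)\omega=1-n_3$, it also gives
\begin{equation}
\av{n_1-in_2}=\frac{\delta_1}{2},\qquad \av{(n_1-in_2)n_3}=\frac{\delta_1}{10},\qquad
\av{(n_1-in_2)^2}=\frac{2\delta_2}{5}.
\end{equation}
Substituting $n_x=Cn_1+Sn_3$, $n_y=hn_2$ and $n_z=h(Cn_3-Sn_1)$, we obtain
\begin{align}
\av{n_x}_h&=\tfrac12(S+C\re\delta_1),\qquad\quad \av{n_y}_h=-\tfrac12h\im\delta_1,\nonumber\\
\av{n_y^2}_h&=\tfrac1{10}(3-2\re\delta_2),\nonumber\\
\av{n_x^2}_h&=\tfrac1{10}(3+S^2+2C^2\re\delta_2+2CS\re\delta_1),\label{mom}\\
\av{n_xn_y}_h&=-\tfrac1{10}h(2C\im\delta_2+S\im\delta_1),\nonumber\\
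\av{n_xn_z}_h&=\tfrac1{10}h(CS+\cos\chi\re\delta_1-2CS\re\delta_2).\nonumber
\end{align}

For unpolarized photons the two helicities occur with weights $m_h^2/\Sigma$. With $m_+U-m_-s=-\tau(s+U)$, the sums we need are
\begin{equation}
\sum_h\frac{m_h^2d_h^2}{\Sigma r_h}=\frac{10G}{r},\qquad
\sum_h\frac{m_h^2d_h}{\Sigma r_h}=\sum_h\frac{m_h^2d_h(1-2c_h)}{\Sigma r_h}=-\frac{10GS}{rC},
\end{equation}
where $G=s\tau(s+U)/(10\Sigma)$. It follows that
\begin{align}
\av{n_y^2}-\tfrac{3}{10}&=\frac Gr\,\la,\nonumber\\
\av{n_x^2}-\tfrac1{10}(3+S^2)&=-\frac Gr\,(\la+S^2\dk),\label{ep}\\
\av{2n_xn_y}&=\frac{G}{rC}\left[(2-S^2)\lat+S^2\kt\right].\nonumber
\end{align}
The couplings also change the helicity weights. This has no first-order effect here, because the SM values of these three moments do not depend on $h$.

We apply Eq.~(\ref{ep}) to direct photoproduction of $W+{}$jet in $ep$ collisions, with leptonic decay. The amplitude for an antiquark is the parity image of Eq.~(4), except that the decay current remains left-handed. The latter difference sends $\bn\to-\bn$, which leaves quadratic moments unchanged. Parity reverses $h$, $n_y$, $\kt$ and $\lat$, which leaves Eq.~(\ref{ep}) unchanged. Equation~(\ref{ep}) therefore holds for any mixture of quarks and antiquarks, with $1/r$ replaced by its average over the events.

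At Born level the left-hand sides thus vanish in the SM for all parton densities and photon fluxes. The densities enter only the slope, through an average that lies between the values of $1/r$ for $|Q'|=1/3$ and $2/3$. Both values tend to 1 for $s\gg1+\tau$. For unpolarized photons the SM value $\av{n_xn_z}=CS(m_+^2-m_-^2)/(10\Sigma)$ is also independent of the densities. Its shift for $s\gg1+\tau$ is $\sqrt\tau(\dk-\la)/20$, so it is the better probe of $\dk$ at high energy.

The first line of Eq.~(\ref{ep}) is the violation of the Lam--Tung relation, and it depends on $\la$ alone. It needs only the lepton momentum normal to the plane of the beam and the jet. In the SM, $n_y$ has density $\frac3{16}(3-n_y^2)$, so $n_y^2$ has variance $57/700$. For $s\gg1+\tau$ we have $G\simeq\tau/10$, and $N$ events at transverse momentum $p_T$ give
\begin{equation}
\delta\la\simeq\sqrt{\frac{57}{7N}}\;\frac{m_W^2}{p_T^2}.
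\end{equation}
By Eq.~(\ref{unpol}), the error on $\la$ from the $W/Z$ ratio falls only as $N^{-1/4}$. These $ep$ relations do receive QCD corrections to the production process.

\section{Exact Results in $e\gamma$ Collisions}

In $e+\gamma\to\nu+W$ we have $r=1$. For hadronic decays, the $W$ momentum and the electron beam fix $s$, $\tau$ and the axes event by event, whatever the photon spectrum.

We work at lowest electroweak order with the $W$ on shell, but make no approximation in the strong interaction. Let $\bn$ be any unit vector assigned to the decay products by a rule that commutes with rotations in the $W$ rest frame. An example is the thrust axis, oriented by an imperfect charm tag. The event selection may depend on $s$ and $\tau$, but not on the orientation of the decay.

Suppose that data are taken with two settings of the photon polarization, $\uparrow$ and $\downarrow$. At fixed $s$ and $\tau$ we define
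\begin{align}
Y_1&=\av{n_x}_\uparrow-\av{n_x}_\downarrow,& Y_2&=\av{n_x^2-n_y^2-S^2(1-3n_y^2)},\nonumber\\
Y_3&=\av{n_y}_\uparrow-\av{n_y}_\downarrow,& Y_4&=\av{2n_xn_y}.
\end{align}
The averages in $Y_2$ and $Y_4$ run over both settings and need no tag. Our first main result is that, in the SM,
\begin{equation}
Y_1=Y_2=Y_3=Y_4=0
\label{null}
\end{equation}
{\it for arbitrary luminosities, spectra and polarizations in the two settings, for any tagging purity, and to all orders in QCD including hadronization.}

To prove this, note that no coloured particle takes part in the production. QCD therefore leaves the $W$ density matrix $\rho$ unchanged. The distribution of $\bn$ is ${\rm Tr}[\rho\,\Pi(\bn)]$, where the $3\times3$ matrix $\Pi(\bn)$ describes the decay and the rule defining $\bn$. By rotational covariance, $\Pi(\bn)$ commutes with the spin component ${\bf J}\cdot\bn$ and has eigenvalues independent of $\bn$. Hence
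\begin{equation}
\Pi(\bn)=\frac1{4\pi}\left\{1-\tfrac32\eta_1\,{\bf J}\cdot\bn+\tfrac12\eta_2\left[3({\bf J}\cdot\bn)^2-2\right]\right\},
\end{equation}
where the two numbers $\eta_1,\eta_2$ equal 1 for the Born decay. All effects of QCD and of the tag thus multiply linear moments of $\bn$ by $\eta_1$, and traceless quadratic moments by $\eta_2$.

With $1=\bn^2$, the quadratic forms in $Y_2$ and $Y_4$ are traceless. By Eq.~(\ref{mom}) their SM Born averages vanish for each helicity separately, as does that of $n_y$. Finally, $\av{n_x}_h=\eta_1S/2$ for both helicities, so this average is the same for every mixture of them. This proves Eq.~(\ref{null}). If $n_x$ is divided by $S$ event by event, the result holds for bins of any size.

Next we find the response to the couplings. Let $\Delta p$ be the difference between the fractions of $h=+$ events in the two settings. Equations~(\ref{delta}) and (\ref{mom}) give
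\begin{equation}
Y_1=\eta_1\Delta p\,\frac{Ssb}{4}(\dk-\beta\la),\qquad
Y_3=-\eta_1\Delta p\,\frac{Ssb}{4C}(\kt-\beta\lat),
\label{Y13}
\end{equation}
where
\begin{equation}
b=\frac{U}{m_+}+\frac{s}{m_-},\qquad
\beta=\frac1b\left[\frac{U(s+\tau)}{m_+^2}+\frac{s(U-\tau)}{m_-^2}\right].
\end{equation}
If the two settings together are unpolarized, Eq.~(\ref{ep}) gives
\begin{equation}
Y_2=-\eta_2G\left[(2-3S^2)\la+S^2\dk\right],\qquad
Y_4=\frac{\eta_2G}{C}\left[(2-S^2)\lat+S^2\kt\right].
\label{Y24}
\end{equation}
Apart from the prefactors, the CP-even and CP-odd systems have determinants $2+(\beta-3)S^2$ and $2+(\beta-1)S^2$. Both tend to 2 as $\tau\to0$, so all four couplings are determined. An error in $\eta_1$, $\eta_2$ or the polarization changes only the slopes. It cannot produce an anomalous coupling when there is none.

We now ask how well any method can do without using event rates. Take photons of definite helicity, and condition on the values of $s$ and $\tau$ in all events. The remaining information lies in the $W$ spins.

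First consider the Born decay with $\bn$ fully known. The optimal observable \cite{OO} is the term $2\re(\delta_1\omega+\delta_2\omega^2)$ in Eq.~(\ref{lin}), and the Fisher information is its SM variance. Integration over $\phi$ removes all cross terms, while $\av{|\omega|^2}=1/2$ and $\av{|\omega|^4}=1$. As a quadratic form in $v=(K_h,\Lambda_h)$, the information is therefore
\begin{equation}
{\cal F}(v)=\sum_{\rm events}\left(|\delta_1|^2+2|\delta_2|^2\right).
\label{fisher}
\end{equation}
As a real $4\times4$ matrix, ${\cal F}$ consists of two equal blocks, one for $(\dk,\la)$ and one for $(\kt,\lat)$.

Our second main result is the following. {\it For any measurement on the $W$ spins, even a joint measurement on all events, estimators that are locally unbiased at the SM point satisfy}
\begin{equation}
\frac{{\rm Var}\,\dk+{\rm Var}\,\kt}{2}\ge({\cal F}^{-1})_{\kappa\kappa},\qquad
\frac{{\rm Var}\,\la+{\rm Var}\,\lat}{2}\ge({\cal F}^{-1})_{\lambda\lambda}.
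\label{limit}
\end{equation}
{\it The $V-A$ decay attains both bounds at once.}

The inequality is proved by a standard argument for pure states \cite{GM}. In the basis of spin eigenstates along ${\bf a}_h$, one $W$ is in the state $(1,\delta_1/\sqrt2,\delta_2)$ to first order. The product state $\Psi$ of the sample thus changes by a vector $\delta\Psi$ that is orthogonal to $\Psi$ and complex-linear in $v$, with $\|\delta\Psi\|^2={\cal F}(v)/2$.

Let a measurement have positive operators $E_a$ with $\sum_aE_a=1$, and Fisher information ${\cal F}'$. The probability of outcome $a$ changes by $2\re\av{\Psi|E_a|\delta\Psi}$ in the direction $v$, and by $-2\im\av{\Psi|E_a|\delta\Psi}$ in the direction $iv$. By the Schwarz inequality,
\begin{equation}
{\cal F}'(v)+{\cal F}'(iv)=\sum_a\frac{4|\av{\Psi|E_a|\delta\Psi}|^2}{\av{\Psi|E_a|\Psi}}
\le4\|\delta\Psi\|^2=2{\cal F}(v).
\end{equation}
Let $R$ be the real orthogonal matrix representing $v\to iv$. Matrix inversion is convex and reverses order, so
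\begin{equation}
\tfrac12\left({\cal F}'^{-1}+R^T{\cal F}'^{-1}R\right)\ge
\left[\tfrac12({\cal F}'+R^T{\cal F}'R)\right]^{-1}\ge{\cal F}^{-1}.
\end{equation}
The diagonal elements, with the Cram\'er--Rao inequality, give Eq.~(\ref{limit}). For the decay ${\cal F}'={\cal F}$, and the optimal observables have covariance ${\cal F}^{-1}$. This completes the proof. In the terminology of Ref.~\cite{Caves}, the decay is a Fisher-symmetric measurement at every production angle and energy.

The bound can be approached without assuming that the other helicity is absent. At fixed $s$ and $\tau$, set the optimal observable to zero in the cap $\theta>\pi-\varepsilon$. Its SM mean is still zero for helicity $h$, and is $\mu=O(\ln\varepsilon)$ for helicity $-h$. For $\chi<\pi$ the cap has probability $P_h=O(\varepsilon^6)$ in the first case, and $P_{-h}$ of order $\varepsilon^2$ in the second. Now subtract $\mu(1_{\rm cap}-P_h)/(P_{-h}-P_h)$. The result has zero SM mean for every polarization. For helicity $h$ the subtracted term has no first-order response, and its variance is $O(\varepsilon^2\ln^2\varepsilon)$. The loss of information therefore vanishes with $\varepsilon$.

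By Eqs.~(\ref{dist}) and (\ref{delta}), the information on $\dk$ per unit luminosity is larger for $h=-$ than for $h=+$ by the factor $(s/U)^2$, at every angle. For a spin measurement the $J_z=1/2$ state is thus better than the $J_z=3/2$ state favoured in Ref.~\cite{MS}. Define
\begin{equation}
Z_h=\int_0^{m_-}\frac{Um_h^2\,d\tau}{s(1+\tau)^2},\qquad
A_k=\int_0^{m_-}\frac{\tau^k\,d\tau}{(1+\tau)^2}.
\end{equation}
For a large number $N$ of events with $h=-$ at fixed $s$, Eq.~(\ref{fisher}) becomes
\begin{align}
{\cal F}_{\kappa\kappa}&=\frac{Ns^2}{4Z_-}A_1,\qquad
{\cal F}_{\kappa\lambda}=\frac{Ns^2}{4Z_-}\left(\frac{2A_2}{m_-}-A_1\right),\nonumber\\
{\cal F}_{\lambda\lambda}&=\frac{Ns^2}{4Z_-}\left[A_1-\frac{4A_2}{m_-}+\frac{4A_3}{m_-^2}
+\frac{2s(m_-A_2-A_3)}{m_-^2}\right],
\label{closed}
\end{align}
where, with $L=\ln s$,
\begin{align}
Z_-&=m_-^2(m_--L)/s,& A_1&=L-m_-/s,\nonumber\\
A_2&=m_--2L+m_-/s,& A_3&=\tfrac12m_-^2-2m_-+3L-m_-/s .
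\end{align}
The last term of ${\cal F}_{\lambda\lambda}$ comes from $\delta_2$, and all the others from $\delta_1$.

If the jets are not tagged, Eq.~(\ref{lin}) must be averaged over $\bn\to-\bn$. With $c=\cos\theta$, the summand of Eq.~(\ref{fisher}) is then replaced by
\begin{equation}
\frac34\int_{-1}^1\!dc\,\frac{c^2(1-c^2)|\delta_1|^2+(1-c^2)^2|\delta_2|^2}{1+c^2}
=\frac{10-3\pi}{4}|\delta_1|^2+\frac{3\pi-8}{2}|\delta_2|^2 .
\label{untag}
\end{equation}

\section{Numerical Results and Discussion}

We compare with the real $e\gamma$ mode of Ref.~\cite{MS}. That study quotes $3\times10^6$ hadronic $W$ decays per year and an efficiency of $70\%$, so we take $N=2.1\times10^6$. We fix the $e\gamma$ energy at 450~GeV and use $m_W=80.4$~GeV. Then $s=31.33$, $Z_+=751.5$ and $Z_-=789.4$, and we write $Z=(Z_++Z_-)/2$.

For the null observables we share the luminosity equally between polarizations $\pm P$, with $P=0.9$. The event densities and $\Delta p$ are
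\begin{gather}
\frac{dN_{\uparrow,\downarrow}}{d\tau}=\frac{NUD_{\uparrow,\downarrow}}{4Zs(1+\tau)^2},\qquad
\Delta p=\frac{4Pm_+^2m_-^2}{D_\uparrow D_\downarrow},\nonumber\\
D_{\uparrow,\downarrow}=(1\pm P)m_+^2+(1\mp P)m_-^2 .
\end{gather}
We take $\eta_2=1$, and define the tagging power $f$ as $\eta_1^2$ times the tagged fraction of hadronic decays. Half of these decays contain charm. Ref.~\cite{Snowmass} assumes a pure charm tag with $33\%$ efficiency and notes that $65\%$ may be possible. These figures correspond to $f\simeq1/6$ and $f\simeq1/3$.

The variance of $n_x$ is at most $\av{n_x^2}=(3+S^2)/10$. In frame $h$, the quantity averaged in $Y_2$ is $\cos\chi\,(n_1^2-n_2^2)+\sin\chi\,n_1n_3$. Its variance is $\frac8{35}\cos^2\chi+\frac1{14}\sin^2\chi\le\frac8{35}$. Its covariance with $n_x$ is the same in both settings, so $Y_1$ and $Y_2$ are uncorrelated.

We combine the values of $\tau$ with inverse-variance weights, using these upper bounds. By Eqs.~(\ref{Y13}) and (\ref{Y24}), $Y_1$ then measures $\dk-\bar\beta\la$ with variance at most $1/(fNI_1)$. Likewise $Y_2$ measures $\la+\bar\gamma\dk$ with variance at most $1/(NI_2)$. Here
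\begin{align}
I_1&=\frac{5P^2s}{4Z}\int_0^{m_-}\frac{\tau Ub^2m_+^3m_-^3\;d\tau}{(1+\tau)^2\,\Sigma D_\uparrow D_\downarrow(3+S^2)},\nonumber\\
I_2&=\frac{7s}{320Z}\int_0^{m_-}\frac{\tau^2U(s+U)^2(2-3S^2)^2\,d\tau}{(1+\tau)^2\,\Sigma}.
\label{I12}
\end{align}
The numbers $\bar\beta$ and $\bar\gamma$ are the averages of $\beta$ and $S^2/(2-3S^2)$ over the first and second integrand. Simpson's rule with the entries of Table~1 gives
\begin{equation}
I_1=0.317,\qquad I_2=2.0,\qquad \bar\beta=1.08,\qquad \bar\gamma=0.014 .
\end{equation}

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{|c|ccccccccc|}\hline
$8w/L$&1&2&3&4&5&6&6.5&7&7.5\\ \hline
$dI_1/dw$&.0715&.1146&.1371&.1425&.1305&.0965&.0696&.0374&.0086\\
$dI_2/dw$&.040&.162&.373&.677&1.038&1.299&1.269&1.023&.500\\
$\beta$&1.00&1.00&1.00&1.01&1.05&1.19&1.39&1.85&3.24\\
$S^2$&.0006&.0015&.0030&.0057&.0106&.021&.032&.053&.113\\ \hline
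\end{tabular}
\end{center}
\caption{The integrands of Eq.~(\ref{I12}) in the variable $w=\ln(1+\tau)$. Both vanish at $w=0$ and $w=L$.}
\end{table}

For the precision limit, Eq.~(\ref{closed}) gives
\begin{equation}
{\cal F}_{\kappa\kappa}=0.770N,\qquad {\cal F}_{\kappa\lambda}=-0.269N,\qquad {\cal F}_{\lambda\lambda}=7.34N .
\end{equation}
The resulting errors are collected in Table~2.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{|l|l|c|c|}\hline
Method&Conditions&$10^3\,\delta\kappa_\gamma$&$10^4\,\delta\la$\\ \hline
Ref.~\cite{MS}&normalization $1\%$, polarization exact&3.6&5.2\\
&normalization $0.1\%$, polarization $1\%$&5.1&4.9\\
&normalization $0.1\%$, polarization exact&1.0&4.9\\ \hline
$Y_1$ and $Y_2$&$P=0.9$, $f=1/6$&3.0&4.8\\
&$P=0.9$, $f=1/3$&2.2&4.8\\ \hline
Eq.~(\ref{untag})&$h=-$, no tag&2.1&4.3\\
Eq.~(\ref{limit})&$h=-$, perfect tag&0.79&2.6\\ \hline
\end{tabular}
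\end{center}
\caption{One-standard-deviation errors with both CP-even couplings free. The second row adds the two errors of Ref.~\cite{MS} in quadrature. The last four rows use no normalization, and the last two apply equally to $\kt$ and $\lat$.}
\end{table}

The null observables improve on the second row of Table~2 by a factor of 1.7 to 2.4 in $\kappa_\gamma$. They also improve on the first row, and they lose nothing in $\la$. The rate-based fit is the more precise when normalization and polarization are both known to about $0.1\%$. Even then $Y_1$ can be added to it, because that fit identifies $\bn$ with $-\bn$ and so discards the information in $Y_1$. The last row is an idealization. It shows how much better tagging and polarization could gain, and by Eq.~(\ref{limit}) no spin analysis of that sample can do better for CP-even and CP-odd couplings together.

Our entries are Born-level statistical errors at one energy, whereas those of Ref.~\cite{MS} include the photon spectrum, the detector and backgrounds. An acceptance or tag that depends on the decay orientation must be corrected for before Eq.~(\ref{null}) is used. Electroweak loops \cite{DD} and finite-width effects will shift the $Y_i$ by calculable amounts, which we have not computed and which are needed at this precision. We do not claim smaller errors than are projected for $e^+e^-\to W^+W^-$, where the $WWZ$ vertex also enters. The electron electric dipole moment gives much tighter, though indirect, bounds on $\kt$ and $\lat$ \cite{Subba}.

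\section{Conclusion}

In the SM, the two photon helicities produce $W$ spin states that differ only by a known rotation. In $e\gamma$ collisions this gives four null observables for the four $WW\gamma$ couplings. Luminosity, photon spectrum, polarization, tagging purity and QCD corrections drop out of their SM values exactly, which removes the two leading systematic errors on $\kappa_\gamma$ found in Ref.~\cite{MS}. For photons of definite helicity, the $V-A$ decay is the best possible spin measurement for the four couplings jointly, and its precision is given by Eq.~(\ref{closed}).

In $ep$ collisions, Eq.~(\ref{ep}) replaces the approximate cancellation in the $W/Z$ ratio by one that is exact at Born level. It needs no $Z$ events and is linear in $\la$. Its QCD corrections remain to be calculated.

\end{document}
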